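\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\scp}[2]{\langle #1 , #2 \rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\Hloc}{H_\hbar^{\mathrm{loc}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}

\begin{document}

\title{An elementary proof of the optimal semiclassical commutator bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of a theorem of Fournais and Mikkelsen: for a
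  semiclassical Schr\"odinger operator $H_\hbar$ in dimension $d\geq2$,
  the commutators of $\one_{(-\infty,0]}(H_\hbar)$ with position and
  momentum have trace norm $O(\hbar^{1-d})$. The hypotheses are the
  original ones, and in particular zero may be a critical energy. The
  proof uses no Weyl asymptotics, no pseudo-differential calculus and
  no dyadic or multiscale decomposition. Their place is taken by one
  elementary resolvent inequality, applied to Gaussian wave packets.
\end{abstract}

\section{Introduction and main result}

Let $H_\hbar=-\hbar^2\Delta+V$ be a Schr\"odinger operator in
$L^2(\R^d)$, $d\geq2$, and let
\begin{equation*}
  P=\one_{(-\infty,0]}(H_\hbar).
\end{equation*}
This paper is about the trace norm $\norm{\cdot}_1$ of the commutators
of $P$ with the position operators $x_j$ and the momentum operators
$Q_j=-i\hbar\partial_{x_j}$. We work with the class of potentials used
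by S.~Fournais and S.~Mikkelsen in \cite{FM}.

\begin{assumption}\label{ass}
  For the function $V:\R^d\to\R$ there are a number $\varepsilon>0$, a
  bounded open set $\Omega_\varepsilon$ and an open set
  $\Omega_V\supset\overline{\Omega}_\varepsilon$ with the following
  properties.
  \begin{enumerate}
  \item[1)] $V$ is smooth on $\Omega_V$.
  \item[2)] $V\geq\varepsilon$ outside $\Omega_\varepsilon$.
  \item[3)] $V\one_{\Omega_V^c}$ is locally integrable.
  \end{enumerate}
\end{assumption}

Nothing is required of $\nabla V$ on the set $\{V=0\}$, and outside
$\Omega_V$ the potential may be rough and grow arbitrarily fast. Our
aim is a simple proof of the main theorem of \cite{FM}:

\begin{thm}\label{main}
  Suppose that $d\geq2$, that $V$ satisfies Assumption~\ref{ass} and
  that $\hbar_0>0$. There is a constant $C$ such that
  \begin{equation*}
    \norm{[P,x_j]}_1\leq C\hbar^{1-d}
    \quad\text{and}\quad
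    \norm{[P,Q_j]}_1\leq C\hbar^{1-d}
  \end{equation*}
  whenever $\hbar\in(0,\hbar_0]$ and $j\in\{1,\dots,d\}$.
\end{thm}

As in \cite{FM}, the first bound has the following consequence.

\begin{corollary}\label{cor}
  Under the same hypotheses there is a constant $C$ such that
  \begin{equation*}
    \norm{[P,e^{it\cdot x}]}_1\leq C\abs{t}\hbar^{1-d}
  \end{equation*}
  whenever $t\in\R^d$ and $\hbar\in(0,\hbar_0]$.
\end{corollary}

Both statements are proved in Section~\ref{sec:proof}. With
$\lambda_n$ denoting the non-positive eigenvalues of $H_\hbar$, and
$A$ either $x_j$ or $Q_j$, the proof of the theorem consists of the
two inequalities
\begin{equation}\label{plan}
  \norm{[P,A]}_1\leq C\sum_n\frac{\hbar^2}{\lambda_n^2+\hbar^2}
  \qquad\text{and}\qquad
  \sum_n\frac{\hbar^2}{\lambda_n^2+\hbar^2}\leq C\hbar^{1-d}.
\end{equation}
The first is obtained one eigenfunction at a time, by commuting twice
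with $H_\hbar$.

The second contains the difficulty, since it implies that only
$O(\hbar^{1-d})$ eigenvalues lie in $[-\hbar,0]$. It rests on
Section~\ref{sec:local}, where we estimate the resolvent on a coherent
state centred at a point $z$ of phase space. The bound is a Poisson
kernel in the classical energy $a(z)$, of width about
$\sqrt\hbar\,\abs{\nabla a(z)}+\hbar$. The integral of a Poisson
kernel does not depend on its width, and this is why the critical
points of $a$ need no separate treatment. The facts used without proof
are textbook material, such as the spectral theorem, the min-max
principle and interior elliptic regularity.

Bounds of this kind were introduced by N.~Benedikter, M.~Porta and
B.~Schlein \cite{BPS} as a condition on the initial state in the
mean-field dynamics of fermions. The proof of Theorem~\ref{main} in
\cite{FM} starts from the sharp local Weyl law of A.~V.~Sobolev
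\cite{Sob}, treats non-critical energies by a double dyadic
decomposition, and reaches the general case by a multiscale argument.
That method was extended to magnetic fields in \cite{BBMN}. The work
closest to ours is that of E.~C\'ardenas and L.~Lafleche \cite{CL} on
confining potentials of class $C^{1,1/2}$ in dimension three. They
deduce commutator bounds from a count of eigenvalues in short
intervals, with no further pseudo-differential calculus, and they take
the count from the sharp Weyl law of \cite{Mik}. The recent Schatten
class bounds of P.~Ma and D.~Zheng \cite{MZ}, at non-critical
energies, also depend on a sharp Weyl law. Another microlocal route to
such a count is through the pointwise quasimode bounds of
\cite{KTZ,SZ}.

Thus the reduction to an eigenvalue count is not new. The first
inequality in \eqref{plan} is a streamlined form of the reductions in
\cite{FM,CL}, and we take from \cite{FM} the double commutator, the
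use of an Agmon estimate in the forbidden region, and the derivation
of the corollary. Our contribution is the direct proof of the second
inequality. It combines two classical ideas: the computation of traces
with coherent states \cite{Ber,Lieb}, and E.~Mourre's method of
differential inequalities for the resolvent \cite{Mou}, here with
position and momentum as conjugate operators.

\section{Preliminaries}

\subsection{Assumptions and notation}

From now on the hypotheses of Theorem~\ref{main} are in force and
$\hbar\in(0,\hbar_0]$. We may suppose that $\Omega_\varepsilon$ is not
empty, since otherwise $P=0$. Constants $C$ depend only on $d$, $V$,
$\hbar_0$ and the fixed choices made in this subsection. Inner
products are linear in the second argument. For a tuple of operators
such as $Q=(Q_1,\dots,Q_d)$ we write
$\norm{Qf}^2=\sum_j\norm{Q_jf}^2$.

Since $V$ is continuous on $\overline\Omega_\varepsilon$, there is a
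$V_0>0$ with
\begin{equation}\label{Vlower}
  V\geq\varepsilon-(\varepsilon+V_0)\one_{\Omega_\varepsilon}\geq-V_0.
\end{equation}
The operator $H_\hbar$ is the one associated with the closed
form\footnote{Assumption~\ref{ass} allows $V$ to blow up at
  $\partial\Omega_V$. Should the form domain fail to be dense for this
  reason, $H_\hbar$ acts in its closure and $P$ is extended by zero.
  The proof is unaffected.}
\begin{equation*}
  \mathfrak h[f,g]=\scp{Qf}{Qg}+\int_{\R^d}V\bar fg\,dx,
  \qquad f,g\in H^1(\R^d)\cap L^2(\R^d,\abs{V}dx).
\end{equation*}
By \eqref{Vlower} and the min-max principle its essential spectrum
lies in $[\varepsilon,\infty)$, so $P$ has finite rank. Let $(\psi_n)$
be an orthonormal basis of the range of $P$ with
$H_\hbar\psi_n=\lambda_n\psi_n$. Then $-V_0\leq\lambda_n\leq0$.

Fix $\chi\in C_0^\infty(\Omega_V)$ with $0\leq\chi\leq1$ and $\chi=1$
near $\overline\Omega_\varepsilon$, and fix a real
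$W\in C_0^\infty(\R^d)$ with $W=V$ near $\supp\chi$. The local
operator and its classical energy are
\begin{equation*}
  \Hloc=Q^2+W,\qquad a(z)=\abs{p}^2+W(y),\quad z=(y,p)\in\R^{2d}.
\end{equation*}
Let $M\geq2$ be a Lipschitz constant for $\nabla W$, and put
\begin{equation*}
  R_s=(\hbar^{-1}\Hloc-is)^{-1}\quad(s>0),\qquad R=R_{2M}.
\end{equation*}
The operator $R_s$ is normal and $\norm{R_s}\leq1/s$. It preserves the
Schwartz space $\mathcal S$. Indeed, if $f\in\mathcal S$, then
$u=R_sf$ is smooth by elliptic regularity, so $Wu\in C_0^\infty$ and
$u=(Q^2-is\hbar)^{-1}(\hbar f-Wu)\in\mathcal S$.

\subsection{Estimates of eigenfunctions}

We have $\mathfrak h[f,f]\leq0$ on the range of $P$. Hence
\eqref{Vlower} gives
\begin{equation}\label{apriori}
  \norm{QP}^2\leq V_0
  \qquad\text{and}\qquad
  \norm{\chi\psi_n}^2\geq c_0:=\frac{\varepsilon}{\varepsilon+V_0}.
\end{equation}
By elliptic regularity $\psi_n$ is smooth on $\Omega_V$. For every
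compact $K\subset\Omega_V$ and every multi-index $\alpha$,
\begin{equation}\label{interior}
  \norm{Q^\alpha\psi_n}_{L^2(K)}\leq C_{\alpha,K}.
\end{equation}
For $\abs\alpha\leq1$ this follows from \eqref{apriori}. The general
case follows by induction: if $\theta\in C_0^\infty(\Omega_V)$ equals
one near $K$, then
\begin{equation*}
  \norm{Q_jQ_k\theta Q^\alpha\psi_n}
  \leq\norm{Q^2\theta Q^\alpha\psi_n}
  \leq\norm{\theta Q^\alpha(\lambda_n-V)\psi_n}
  +\norm{[Q^2,\theta]Q^\alpha\psi_n},
\end{equation*}
and the right side is controlled by the norms of $Q^\beta\psi_n$ on
$\supp\theta$ with $\abs\beta\leq\abs\alpha+1$.

\subsection{Coherent states}

To a point $z=(y,p)\in\R^{2d}$ we attach a $2d$-tuple of operators and
a normalised Gaussian,
\begin{equation*}
  Z=(x-y,\,Q-p),\qquad
  \phi_z(x)=(\pi\hbar)^{-d/4}
  e^{-\abs{x-y}^2/(2\hbar)}e^{ip\cdot x/\hbar}.
\end{equation*}
Differentiation gives
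\begin{equation}\label{gauss}
  (Q-p)\phi_z=i(x-y)\phi_z,\qquad
  (Q-p)^2\phi_z=(d\hbar-\abs{x-y}^2)\phi_z.
\end{equation}
Let $u\in\mathcal S$. By Plancherel's theorem, the two marginals of
$(2\pi\hbar)^{-d}\abs{\scp{\phi_z}{u}}^2$ are the position and
momentum densities of $u$, each convolved with $\abs{\phi_0}^2$.
Therefore
\begin{equation}\label{husimi}
  \int\abs{\scp{\phi_z}{u}}^2\frac{dz}{(2\pi\hbar)^d}=\norm u^2,
  \qquad
  \int\abs z^2\abs{\scp{\phi_z}{u}}^2\frac{dz}{(2\pi\hbar)^d}
  =\norm{xu}^2+\norm{Qu}^2+d\hbar\norm u^2.
\end{equation}

\section{Local case}\label{sec:local}

This section concerns only the operator $\Hloc$. Its goal is
Proposition~\ref{local}.

\subsection{Auxiliary bounds}

The first lemma is the heart of the proof. It expresses that a state
concentrated near $z$ moves away with the classical speed
$\abs{\nabla a(z)}$.

\begin{lemma}\label{mourre}
  For every $z\in\R^{2d}$ and every $f\in\mathcal S$,
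  \begin{equation*}
    \abs{\nabla a(z)}\,\norm{Rf}^2\leq9\,\norm f\,\norm{Zf}.
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $v=(2p,-\nabla W(y))\in\R^{2d}$, so that
  $\abs v=\abs{\nabla a(z)}$. We may assume $v\neq0$ and $f\neq0$. We
  have
  \begin{equation*}
    \frac i\hbar[\Hloc,Z]=(2Q,-\nabla W(x))=v+D,
    \qquad D=\big(2(Q-p),\,\nabla W(y)-\nabla W(x)\big).
  \end{equation*}
  Let $s\geq2M$ and $u=R_sf\in\mathcal S$. The choice of $M$ gives
  $\norm{Du}\leq M\norm{Zu}$. Since
  $(\hbar^{-1}\Hloc-is)Zu=Zf-i(v+D)u$, we have
  \begin{equation}\label{identity}
    Zu=R_sZf-ivR_su-iR_sDu.
  \end{equation}
  We use this identity twice. Taking norms gives
  $s\norm{Zu}\leq\norm{Zf}+\abs v\norm u+M\norm{Zu}$. The last term
  can be absorbed on the left because $M\leq s/2$, and so
  \begin{equation*}
    \norm{Du}\leq M\norm{Zu}\leq\norm{Zf}+\frac{2M}{s}\abs v\norm u.
  \end{equation*}
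  Next we take the inner product of each component of \eqref{identity}
  with $f$. As $Z$ is symmetric and $\norm{R_s^*f}=\norm u$, this
  gives
  \begin{equation}\label{Rsquare}
    \abs v\,\abs{\scp f{R_s^2f}}
    \leq\big(2\norm{Zf}+\norm{Du}\big)\norm u
    \leq3\norm{Zf}\norm u+\frac{2M}{s}\abs v\norm u^2.
  \end{equation}

  Put $F(s)=\sqrt s\,\norm{R_sf}>0$ and $b=3\norm{Zf}/\abs v>0$. From
  $F^2=\Imag\scp f{R_sf}$ and $\partial_sR_s=iR_s^2$ we get
  $2F\abs{F'}\leq\abs{\scp f{R_s^2f}}$. Thus \eqref{Rsquare} implies,
  for $s\geq2M$,
  \begin{equation*}
    \abs{F'}\leq\frac b{2\sqrt s}+\frac M{s^2}F,
    \qquad\text{and hence}\qquad
    -\big(e^{-M/s}F\big)'\leq\frac b{2\sqrt s}.
  \end{equation*}
  We integrate from $2M$ to $s$ and use $F(s)\leq\norm f/\sqrt s$ to
  obtain
  \begin{equation*}
    e^{-1/2}F(2M)\leq\frac{\norm f}{\sqrt s}+b\sqrt s.
  \end{equation*}
  This is also true for $0<s<2M$, since $F(2M)\leq\norm f/\sqrt{2M}$.
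  The choice $s=\norm f/b$ gives $2M\norm{Rf}^2\leq4eb\norm f$. The
  lemma follows because $2M\geq4$ and $3e<9$.
\end{proof}

We now apply this to coherent states. Define
\begin{equation*}
  w(z)=\big(\hbar\abs{\nabla a(z)}^2+\hbar^2\big)^{1/2}.
\end{equation*}

\begin{lemma}\label{poisson}
  For every $z\in\R^{2d}$,
  \begin{equation*}
    \norm{R\phi_z}^2\leq C\hbar\,\frac{w(z)}{a(z)^2+w(z)^2}.
  \end{equation*}
\end{lemma}

\begin{proof}
  Write $a=a(z)$ and $w=w(z)$, and let $f=(\Hloc-a-iw)\phi_z$. By
  \eqref{gauss} we have $f=m\phi_z$ and
  $(Q-p)f=i((x-y)m-\hbar\nabla m)\phi_z$, where
  \begin{equation*}
    m(x)=2ip\cdot(x-y)+d\hbar-\abs{x-y}^2+W(x)-W(y)-iw.
  \end{equation*}
  Let $r=\abs{x-y}/\sqrt\hbar$. Both $\sqrt\hbar\,\abs{\nabla a(z)}$
  and $\hbar$ are at most $w$, so Taylor's formula gives
  $\abs m+\sqrt\hbar\,\abs{\nabla m}\leq Cw(1+r^2)$. The norms
  $\norm{r^k\phi_z}$ depend only on $k$ and $d$. Hence
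  \begin{equation*}
    \norm f\leq Cw\qquad\text{and}\qquad\norm{Zf}\leq C\sqrt\hbar\,w.
  \end{equation*}
  By Lemma~\ref{mourre} and $\norm R\leq1$,
  \begin{equation*}
    w\norm{Rf}^2
    \leq\big(\sqrt\hbar\,\abs{\nabla a(z)}+\hbar\big)\norm{Rf}^2
    \leq9\sqrt\hbar\,\norm f\norm{Zf}+\hbar\norm f^2
    \leq C\hbar w^2.
  \end{equation*}
  Finally $(a+iw)R\phi_z=R\Hloc\phi_z-Rf$, and
  $\norm{R\Hloc\phi_z}\leq\hbar$ by the spectral theorem. Therefore
  $(a^2+w^2)\norm{R\phi_z}^2\leq2\hbar^2+2\norm{Rf}^2\leq C\hbar w$.
\end{proof}

\subsection{Integration over phase space}

The next proof is the only place where $d\geq2$ is used.

\begin{prop}\label{local}
  For every $L>0$ there is a constant $C_L$, independent of $\hbar$,
  such that
  \begin{equation*}
    \int_{\abs z\leq L}\norm{R\phi_z}^2\,dz\leq C_L\hbar.
  \end{equation*}
\end{prop}

\begin{proof}
  For fixed $y$, both $a$ and $w$ are functions of $\tau=\abs p^2$,
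  with derivatives $a'=1$ and $w'=2\hbar/w$. Setting $q=\hbar a/w^2$,
  we compute
  \begin{equation*}
    \frac{d}{d\tau}\Big(\arctan\frac aw-\frac\hbar w\Big)
    =\frac w{a^2+w^2}\Big(1-2q+2q^2+\frac{2\hbar^2}{w^2}\Big)
    \geq\frac12\,\frac w{a^2+w^2}.
  \end{equation*}
  The function being differentiated takes values in
  $[-\frac\pi2-1,\frac\pi2]$. Since $d\geq2$, we have
  $\tau^{d/2-1}\leq L^{d-2}$ for $\tau\leq L^2$. Polar coordinates
  then give
  \begin{equation*}
    \int_{\abs p\leq L}\frac{w\,dp}{a^2+w^2}
    =\frac{\abs{\mathbb S^{d-1}}}2
    \int_0^{L^2}\frac{w\,\tau^{d/2-1}}{a^2+w^2}\,d\tau
    \leq(\pi+1)\abs{\mathbb S^{d-1}}L^{d-2}.
  \end{equation*}
  It remains to integrate over $\abs y\leq L$ and use
  Lemma~\ref{poisson}.
\end{proof}

\section{Proof of Theorem~\ref{main} and Corollary~\ref{cor}}
\label{sec:proof}

We return to $H_\hbar$ and begin with the second inequality in
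\eqref{plan}.

\begin{prop}\label{count}
  The non-positive eigenvalues of $H_\hbar$, counted with
  multiplicity, satisfy
  \begin{equation*}
    \sum_n\frac{\hbar^2}{\lambda_n^2+\hbar^2}\leq C\hbar^{1-d}.
  \end{equation*}
\end{prop}

\begin{proof}
  Let $u_n=\chi\psi_n\in C_0^\infty(\Omega_V)$. By \eqref{apriori} we
  have $c_0\leq\norm{u_n}^2\leq1$ and $\norm{xu_n}+\norm{Qu_n}\leq C$.
  By \eqref{husimi} and Chebyshev's inequality there is an $L$,
  independent of $n$ and $\hbar$, with
  \begin{equation}\label{mass}
    \int_{\abs z\leq L}\abs{\scp{\phi_z}{u_n}}^2\,dz
    \geq\frac{c_0}2(2\pi\hbar)^d.
  \end{equation}
  Put $\mu_n=\hbar^{-1}\lambda_n+2iM$ and
  $B=\hbar^{-1}[Q^2,\chi]P=-(2i\nabla\chi\cdot Q+\hbar\Delta\chi)P$.
  Then $\abs{\mu_n}\geq1$, and $\norm B\leq C$ by \eqref{apriori}.
  Since $W=V$ on $\supp\chi$,
  \begin{equation*}
    (\hbar^{-1}\Hloc+2iM)u_n=\mu_n\chi\psi_n+B\psi_n.
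  \end{equation*}
  The operator on the left is the inverse of $R^*$, so
  \begin{equation*}
    \mu_n^{-1}\scp{\phi_z}{u_n}
    =\scp{\chi R\phi_z}{\psi_n}+\mu_n^{-1}\scp{B^*R\phi_z}{\psi_n}.
  \end{equation*}
  Bessel's inequality for the orthonormal system $(\psi_n)$ now yields
  \begin{equation*}
    \sum_n\abs{\mu_n}^{-2}\abs{\scp{\phi_z}{u_n}}^2
    \leq2(1+\norm B^2)\norm{R\phi_z}^2.
  \end{equation*}
  We integrate over $\abs z\leq L$, using \eqref{mass} on the left and
  Proposition~\ref{local} on the right. The result is
  $\hbar^d\sum_n\abs{\mu_n}^{-2}\leq C\hbar$. This proves the claim,
  because $\abs{\mu_n}^2\leq4M^2(\lambda_n^2+\hbar^2)/\hbar^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  Let $A$ be $x_j$ or $Q_j$. Each $\psi_n$ is in the domain of $A$ by
  Lemma~\ref{agmon}. Hence $T=(1-P)AP$ is the finite sum of the rank
  one operators $\scp{\psi_n}{\cdot\,}(1-P)A\psi_n$. On the domain of
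  $A$ we have $[P,A]=T^*-T$, and so
  \begin{equation}\label{rankone}
    \norm{[P,A]}_1\leq2\sum_n\norm{(1-P)A\psi_n}.
  \end{equation}

  The function $g_n=A\chi\psi_n$ belongs to $C_0^\infty(\Omega_V)$,
  hence to the domain of $H_\hbar^2$. Using the eigenvalue equation
  twice, we find
  \begin{equation*}
    (H_\hbar-\lambda_n)^2g_n=[H_\hbar,[H_\hbar,A\chi]]\psi_n,
  \end{equation*}
  where the commutators are those of differential operators on
  $\Omega_V$. Consider the finite sums
  $\sum\hbar^kb_{k,\alpha}Q^\alpha$ with $k\geq0$ and with
  $b_{k,\alpha}\in C_0^\infty(\Omega_V)$ independent of $\hbar$. This
  class contains $A\chi$, and by the Leibniz rule it is preserved by
  $\hbar^{-1}[H_\hbar,\cdot\,]$. Thus \eqref{interior} gives
  $\norm{g_n}\leq C$ and
  $\norm{(H_\hbar-\lambda_n)^2g_n}\leq C\hbar^2$. On the range of
  $1-P$ we have $H_\hbar-\lambda_n\geq\abs{\lambda_n}$, so by the
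  spectral theorem
  \begin{equation*}
    (\lambda_n^2+\hbar^2)\norm{(1-P)g_n}
    \leq\norm{(H_\hbar-\lambda_n)^2g_n}+\hbar^2\norm{g_n}
    \leq C\hbar^2.
  \end{equation*}
  Lemma~\ref{agmon} gives $\norm{A\psi_n-g_n}\leq C\hbar^2$. Since
  $\lambda_n^2+\hbar^2\leq V_0^2+\hbar_0^2$, we conclude that
  \begin{equation*}
    \norm{(1-P)A\psi_n}\leq C\frac{\hbar^2}{\lambda_n^2+\hbar^2}.
  \end{equation*}
  The theorem follows from this, \eqref{rankone} and
  Proposition~\ref{count}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
  Let $X=t\cdot x$. The range of $P$ is a finite dimensional subspace
  of the domain of $X$. Hence $s\mapsto e^{-isX}Pe^{isX}$ is
  continuously differentiable in trace norm, with derivative
  $ie^{-isX}[P,X]e^{isX}$. Consequently
  \begin{equation*}
    \norm{[P,e^{iX}]}_1=\norm{e^{-iX}Pe^{iX}-P}_1
    \leq\sum_{j=1}^d\abs{t_j}\,\norm{[P,x_j]}_1
    \leq C\abs t\hbar^{1-d}.\qedhere
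  \end{equation*}
\end{proof}

\appendix
\section{An Agmon type estimate}

Only two powers of $\hbar$ are needed in the forbidden region, so it
is enough to run S.~Agmon's argument \cite{Agm} with polynomial
weights.

\begin{lemma}\label{agmon}
  Let $A$ be $x_j$ or $Q_j$. Each $\psi_n$ lies in the domain of $A$,
  and
  \begin{equation*}
    \norm{A(1-\chi)\psi_n}\leq C\hbar^2.
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $g$ be a bounded real Lipschitz function which vanishes on
  $\Omega_\varepsilon$. Multiplication by $g$ preserves the form
  domain. The real part of the equation
  $\mathfrak h[g^2\psi_n,\psi_n]=\lambda_n\norm{g\psi_n}^2$ reads
  \begin{equation*}
    \mathfrak h[g\psi_n,g\psi_n]
    =\lambda_n\norm{g\psi_n}^2+\hbar^2\norm{(\nabla g)\psi_n}^2.
  \end{equation*}
  As $\lambda_n\leq0$, and $V\geq\varepsilon$ wherever $g\neq0$, it
  follows that
  \begin{equation}\label{ims}
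    \norm{Q(g\psi_n)}^2+\varepsilon\norm{g\psi_n}^2
    \leq\hbar^2\norm{(\nabla g)\psi_n}^2.
  \end{equation}
  Let $\delta(x)=\dist(x,\Omega_\varepsilon)$. For $k=1,2$ we take
  $g=\min(\delta,\ell)^k$, which satisfies
  $\abs{\nabla g}\leq k\delta^{k-1}$ almost everywhere, and let
  $\ell\to\infty$. By monotone convergence,
  \begin{equation*}
    \norm{\delta\psi_n}\leq\frac\hbar{\sqrt\varepsilon}
    \qquad\text{and}\qquad
    \norm{\delta^2\psi_n}
    \leq\frac{2\hbar}{\sqrt\varepsilon}\norm{\delta\psi_n}
    \leq\frac{2\hbar^2}\varepsilon.
  \end{equation*}
  On $\supp(1-\chi)$ the function $\delta$ has a positive lower bound,
  and $\abs x\leq C+\delta$ everywhere. Hence
  $\abs x(1-\chi)\leq C\delta^2$, which settles the case $A=x_j$. Also
  $\abs{\nabla\chi}\leq C\delta$, so \eqref{ims} with $g=1-\chi$ gives
  $\norm{Q(1-\chi)\psi_n}\leq C\hbar\norm{\delta\psi_n}\leq C\hbar^2$.
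\end{proof}

\end{document}
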